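\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cb}{{\mathfrak b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
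\DeclareMathOperator{\meas}{meas}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Additive twists of automorphic $L$-series and closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the central limit theorem of Bettin, Drappeau and
  Lee for central values of additive twists. It covers cuspidal and
  non-cuspidal forms of any integer weight, on any cofinite Fuchsian group
  with cusps.

  The twists are approximated by values of a holomorphic function, whose
  characteristic function along closed horocycles satisfies an approximate
  differential equation. The only dynamical inputs are the ergodicity of the
  horocycle flow and the equidistribution of long closed horocycles, both
  without a rate. The argument also gives the variance in closed form for
  non-cuspidal forms.
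\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $a(n)$ be the Fourier coefficients of an automorphic form $\phi$ for a
cofinite group $\Gamma\subset\SL(2,\R)$ with a cusp at $\infty$. At each cusp
$\xi\in\R$ of $\Gamma$, analytic continuation assigns a value to the divergent
series
\[ L(\xi) = \sum_{n\geq1} a(n)\,\e^{2\pi i n\xi}. \]
These are the central values of the additive twists of $\phi$. Modular symbols
and central values of the Estermann function are examples. Every cusp has a
denominator $c_\xi$, recalled in Section~\ref{sec:heights}, and one is led to
the following question.

\begin{problem}\label{pb}
  Find the limit law of $L(\xi)$, as $\xi$ runs modulo $1$ over the cusps with
  $c_\xi\leq Q$ and $Q\to\infty$.
\end{problem}

Two methods have been applied to it.
\begin{itemize}
  \item Twisted Eisenstein series give a Gaussian law for holomorphic cusp
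  forms. This is due to Petridis--Risager~\cite{PR} in weight $2$ and to
  Nordentoft~\cite{Nor} in even weight.
  \item Transfer operators, in the manner of Baladi--Vall\'ee~\cite{BV}, were
  used by Lee--Sun~\cite{LS} for modular symbols, and by
  Bettin--Drappeau~\cite{BD} and Drappeau--Nordentoft~\cite{DN} for forms on
  $\SL(2,\Z)$. Bettin, Drappeau and Lee~\cite{BDL} then settled the general
  case. They combine uniform estimates for period functions with a limit
  theorem for Bowen--Series maps, which is proved in the companion
  paper~\cite{BDL2} by Dolgopyat's method.
\end{itemize}
More recently, Kim and Lee~\cite{KL} removed the average over denominators for
weight $2$ newforms on $\Gamma_0(N)$. For general forms, the only proof we know
is that of~\cite{BDL,BDL2}. Our aim is to give a much shorter one, which needs
no coding, no period functions and no spectral gap.

\begin{theorem}[{\cite[Theorem~1.2]{BDL}}]\label{th:main}
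  Let $\Gamma$ be cofinite with a singular cusp at $\infty$. Let $\phi\neq0$ be
  an automorphic form for $\Gamma$ of weight $k\in\Z$ and eigenvalue $s(1-s)$,
  where $\Re s\geq\frac12$. Suppose that
  \begin{enumerate}[label=(\alph*)]
    \item $\Re s=\frac12$ unless $\phi$ is cuspidal;
    \item $y^{-k/2}\phi$ is holomorphic if $s\equiv k/2\pmod 1$.
  \end{enumerate}
  Put $\beta=0$ if $\phi$ is cuspidal. If it is not, put $\beta=1$ when
  $\phi(z)=O(\e^{d(z,i)/2})$, with $d$ the hyperbolic distance, and $\beta=3$
  otherwise. Then, as $Q\to\infty$, the values
  \[ \frac{L(\xi)}{\sigma_\phi\sqrt{\log Q\,(\log\log Q)^\beta}}
     \qquad (\xi \text{ a cusp in } [0,1),\ c_\xi\leq Q) \]
  converge in law to $X_1+iX_2$, with $X_1,X_2$ independent standard real
  Gaussians. The constant $\sigma_\phi>0$ is given by~\eqref{eq:sigma} below.
\end{theorem}

In the cuspidal case, \eqref{eq:sigma} is the formula of~\cite{BDL}. In the
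non-cuspidal case no closed formula is given there. For the Estermann function,
\eqref{eq:sigma} returns the value $1/\pi$ found in~\cite{BD}. For the number
$r_2(n)$ of representations as a sum of two squares, it identifies the constant
in~\cite[Theorem~1.8]{BDL}.

\begin{corollary}\label{cor:r2}
  As $\xi$ runs over the rationals in $[0,1)$ of denominator at most $Q$, the
  values at $\alpha=\frac12$ of $\sum_{n\geq1} r_2(n)\e^{2\pi in\xi}n^{-\alpha}$,
  divided by $2\sqrt{\log Q\log\log Q}$, converge in law to $X_1+iX_2$.
\end{corollary}

\begin{remark}
  Like Theorem~\ref{th:main}, our argument is qualitative. The method
  of~\cite{BDL} also yields rates of convergence and large deviation estimates,
  and applies to theta series of half-integral weight. We do not pursue these
  further results.
\end{remark}

\section{Setting and results}

\subsection{Automorphic forms}

Let $G=\SL(2,\R)$ and $\e(z)=\e^{2\pi iz}$. For $z=x+iy\in\HH$ put
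\[ n(x)=\smat{1&x\\0&1}, \qquad g_z=n(x)\smat{y^{1/2}&0\\0&y^{-1/2}}, \]
so that $g_zw=x+yw$ and $g_zn(r)=g_{z+ry}$. The group $G$ acts on the right on
functions on $\HH$ by
\[ \varphi^g(z)=\Big(\frac{cz+d}{|cz+d|}\Big)^{-k}\varphi(gz),
   \qquad g=\smat{*&*\\c&d}. \]
We use the normalizations of~\cite{BDL}. Thus $-\mathrm{Id}\in\Gamma$, the cusp
$\infty$ has width $1$, and $\phi^\gamma=\chi(\gamma)\phi$ for
$\gamma\in\Gamma$, where $\chi$ is a unitary character with $\chi(n(1))=1$. The
form $\phi$ grows at most polynomially at the cusps, and satisfies
\[ \big(y^2(\partial_x^2+\partial_y^2)-iky\,\partial_x+s(1-s)\big)\phi=0. \]
We write $V=\Vol(\Gamma\backslash\HH)$, and $\mu$ for the invariant probability
measure on $\Gamma\backslash G$.

The letter $\cb$ runs over a fixed set of representatives of the cusps modulo
$\Gamma$, which includes $\infty$. For each $\cb$ choose $\sigma_\cb\in G$ with
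$\sigma_\cb\infty=\cb$ and $\Gamma_\cb=\pm\sigma_\cb n(\Z)\sigma_\cb^{-1}$,
taking $\sigma_\infty=\mathrm{Id}$. For some $\delta>0$ and all $y\geq1$, we have
\begin{equation}\label{eq:const}
  \phi^{\sigma_\cb}(z)=\phi_\cb(y)+O(\e^{-\delta y}), \qquad
  \phi_\cb(y)=\begin{cases} A_\cb y^s+B_\cb y^{1-s} & (s\neq\frac12),\\
  y^{1/2}(A_\cb+B_\cb\log y) & (s=\frac12).\end{cases}
\end{equation}
Here $\phi_\cb=0$ at non-singular cusps, and $\phi$ is cuspidal when all the
$\phi_\cb$ vanish. With the Whittaker functions $W_\pm=W_{\pm k/2,\,s-1/2}$, the
expansion at $\infty$ reads
\begin{equation}\label{eq:fourier}
  \phi(z)=\phi_\infty(y)+\sum_{n\neq0}a(n)\e(nx)W_{\sgn n}(4\pi|n|y).
\end{equation}

\subsection{Denominators and heights}\label{sec:heights}

For a cusp $\xi=\gamma\cb$, let $\sigma_\xi=\gamma\sigma_\cb$. This is well
defined up to right multiplication by $\pm n(\Z)$. The \emph{denominator}
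$c_\xi$ is the absolute value of its lower-left entry. We set
\[ \Omega_\cb(Q)=\{\xi\in\Gamma\cb\cap[0,1): c_\xi\leq Q\}. \]
The height relative to $\xi$ is $H_\xi(z)=\Im\sigma_\xi^{-1}z$. Thus
$H_\infty(z)=y$, and $H_\xi(z)=y/(c_\xi^2|z-\xi|^2)$ for $\xi\neq\infty$. The
function $H=\sup_\xi H_\xi$ is $\Gamma$-invariant, and its sublevel sets are
compact modulo $\Gamma$. All the functions $\log H_\xi$ and $\log H$ are
$1$-Lipschitz for $d$.

Shimizu's lemma~\cite{Shi} states that in a discrete group containing $n(1)$,
every non-zero lower-left entry has absolute value at least $1$. Let
$\xi\neq\xi'$, and let $c\neq0$ be the lower-left entry of
$\sigma=\sigma_\xi^{-1}\sigma_{\xi'}$. The group
$\sigma_\xi^{-1}\Gamma\sigma_\xi$ contains $n(1)$ and $\sigma n(1)\sigma^{-1}$,
so $c^2\geq1$. It follows that
\begin{equation}\label{eq:disjoint}
  H_\xi H_{\xi'}\leq1, \qquad\text{and}\qquad
  c_\xi c_{\xi'}|\xi-\xi'|\geq1 \quad\text{if } \xi,\xi'\neq\infty.
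\end{equation}
So the horoballs $\{H_\xi>1\}$ are disjoint, and $H=H_\xi$ on the closure of
each. In particular $H(z_\xi)=1$ at the top
\[ z_\xi=\xi+i c_\xi^{-2} \]
of the horoball at $\xi\neq\infty$. Moreover, for $Q>0$, $M\geq1$ and $0<y\leq1$,
\begin{equation}\label{eq:count}
  \sum_\cb|\Omega_\cb(Q)|\leq Q^2, \qquad
  \meas\{x\in[0,1]: H(x+iy)>M\}\leq 4/M.
\end{equation}
The first bound comes from~\eqref{eq:disjoint}. The second follows from the
first, because $H_\xi(x+iy)>M$ requires $c_\xi<(My)^{-1/2}$ and
$|x-\xi|<c_\xi^{-1}(y/M)^{1/2}$.

Since $H(z)\ll\e^{d(z,i)}$ and $d(\sigma_\cb(iy),i)=\log y+O(1)$ for $y\geq1$,
we see from~\eqref{eq:const} that $\beta=3$ exactly when $s=\frac12$ and some
$B_\cb\neq0$. In all cases
\begin{equation}\label{eq:growth}
  \phi(z)\ll\omega(H(z)), \qquad
  \omega(M):=\begin{cases}1&(\beta=0),\\
  (1+M)^{1/2}(\log(2+M))^{(\beta-1)/2}&(\beta=1,3).\end{cases}
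\end{equation}

\subsection{Additive twists}

By~\eqref{eq:disjoint} and~\eqref{eq:growth} we have $\phi(z)\ll y^{-3/4}$ for
$y\leq1$. Taking Fourier coefficients at a suitable height $y\asymp1/|n|$ gives
$a(n)\ll|n|^{3/4}$. For a cusp $\xi\neq\infty$, the number $L(\xi)$ is the value
at $\alpha=0$ of the meromorphic continuation of
$\sum_{n\geq1}a(n)\e(n\xi)n^{-\alpha}$. The existence of this continuation is
reproved in Lemma~\ref{lem:L}.

\subsection{Distribution of values}

Define $\kappa_\pm=\big(\Gamma(s\pm\frac k2)\Gamma(1-s\pm\frac k2)\big)^{-1}$ and
\begin{equation}\label{eq:sigma}
  \sigma_\phi^2=\frac{\kappa_+N_\phi}{V}, \qquad
  N_\phi=\begin{cases}
    \|\phi\|^2=\int_{\Gamma\backslash\HH}|\phi|^2y^{-2}\df x\df y & (\beta=0),\\[2pt]
    \sum_\cb(|A_\cb|^2+|B_\cb|^2) & (\beta=1),\\[2pt]
    \frac13\sum_\cb|B_\cb|^2 & (\beta=3).
  \end{cases}
\end{equation}
If $y^{-k/2}\phi$ is holomorphic, the eigenvalue is $\frac k2(1-\frac k2)$, and
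(a) forces $k\geq1$ and $s=k/2$. With (b), this shows that $\kappa_+\neq0$ in
all cases. If $\Re s=\frac12$ then $\kappa_+=|\Gamma(s+\frac k2)|^{-2}$, and if
$\phi$ is cuspidal then $\sigma_\phi^2\geq0$ by Proposition~\ref{prop:var}.
Hence $\sigma_\phi^2>0$.

\begin{theorem}\label{th:char}
  Under the hypotheses of Theorem~\ref{th:main}, fix $\cb$, a number
  $\lambda\in\C$, and a smooth $1$-periodic function $\psi$ of mean $1$. As
  $Q\to\infty$,
  \[ \frac{\pi V}{Q^2}\sum_{\xi\in\Omega_\cb(Q)}\psi(\xi)
     \exp\bigg(\frac{i\Re(\bar\lambda L(\xi))}
     {\sigma_\phi\sqrt{\log Q\,(\log\log Q)^\beta}}\bigg)
     \longrightarrow \e^{-|\lambda|^2/2}. \]
\end{theorem}

The case $\lambda=0$ gives the total mass. Theorem~\ref{th:main} then follows
from L\'evy's continuity theorem, on taking $\psi=1$ and summing over $\cb$.
Periodizing a compactly supported weight gives in the same way the weighted
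statements~\cite[Theorems~2.2 and~2.5]{BDL} for a single orbit of cusps.

For Corollary~\ref{cor:r2}, take $\Gamma=\Gamma_0(4)$ and
$\phi=y^{1/2}(\sum_{n\in\Z}\e(n^2z))^2$. Then $k=1$, $s=\frac12$, $V=2\pi$ and
$a(n)=r_2(n)/\sqrt{4\pi n}$. We have $|A_\infty|=|A_0|=1$ and the third cusp is
non-singular, so $4\pi\sigma_\phi^2=4$. On each orbit $c_\xi$ is a constant
multiple of the usual denominator, and Theorem~\ref{th:char} applies orbit by
orbit.

\subsection{Classical inputs}

Apart from Shimizu's lemma and the expansions above, we quote four facts.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{F:erg} The flow $g\mapsto gn(r)$ is ergodic on
  $(\Gamma\backslash G,\mu)$; see~\cite{Moo}.
  \item\label{F:equi} For $h$ bounded and continuous on $\Gamma\backslash G$, we
  have $\int_0^1h(g_{x+iy})\df x\to\mu(h)$ as $y\to0$; see~\cite{Sar}.
  \item\label{F:whit} For $\Re\tau>0$ and $z\in\HH$, with $\pm=\sgn\nu$,
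  \begin{equation}\label{eq:J}
    J_\tau(z):=\Big(\frac y{|z|^2}\Big)^\tau\Big(\frac z{|z|}\Big)^{-k}
    =\int_\R\frac{i^{-k}\pi^\tau|\nu|^{\tau-1}}{\Gamma(\tau\pm\frac k2)}\,
    W_{\pm k/2,\,\tau-1/2}(4\pi|\nu|y)\,\e(\nu x)\df\nu.
  \end{equation}
  For $\Re\tau>\frac12$ this is~\cite[3.384.9]{GR} with Fourier inversion. It
  extends by analyticity: $W_{\pm k/2,\,\tau-1/2}(r)$ is entire and even in
  $\tau-\frac12$, decays exponentially as $r\to\infty$, and is
  $O(r^{1/2-|\Re\tau-1/2|-\eps})$ as $r\to0$. So the integral converges
  absolutely and locally uniformly in $\tau$.
  \item\label{F:spec} If $\phi$ is cuspidal and $s\not\equiv k/2\pmod1$, then
  $\Re s=\frac12$ or $\frac12<s<1$; see~\cite[Corollary~4.4]{DFI}. (One shifts
  the weight to $0$ or $1$, where the Laplacian is positive on cusp forms. This
  works for any $\Gamma$.)
\end{enumerate}

\subsection{Overview}

The proof studies the holomorphic function
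\[ f(z)=\sum_{n\geq1}a(n)\e(nz) \qquad (z\in\HH). \]
For a holomorphic cusp form of weight $2$ this is an Eichler integral, and we
keep that name in general. Although $f$ is not automorphic, we show in
Section~\ref{sec:eichler} that $y|f'(z)|$ is the value at $g_z$ of a function
$|F|$ on $\Gamma\backslash G$, and that $L(\xi)=f(z_\xi)+O(1)$. Since $f$ is
holomorphic, the Euclidean Laplacian $\Delta$ satisfies
\begin{equation}\label{eq:key}
  y^2\Delta\,\e^{i\Re(\bar tf)}=-|t|^2\,|yf'|^2\,\e^{i\Re(\bar tf)}
  \qquad (t\in\C).
\end{equation}
For small $t$ the exponential varies slowly along horocycles, so it decorrelates
from any fixed function on $\Gamma\backslash G$ (Section~\ref{sec:horo}). We use
this twice. First, integrating~\eqref{eq:key} over $x$ gives a differential
equation for the characteristic function of $f(x+iy)$, whose solution is
Gaussian (Section~\ref{sec:proof}). Second, a test function concentrated near
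the points $z_\xi$ converts the integral over $x$ into a sum over cusps. Only
$|t|$ and $|F|$ occur in the equation. This is why the mean, the circular
symmetry and the multiplier system need no separate treatment. The constant
$\mu(|F|^2)$ is evaluated in Section~\ref{sec:var}.

Several of these ideas have earlier sources. The use of~\eqref{eq:key} is
modelled on Hardy's identity for integral means, as applied to Bloch functions
by Makarov~\cite{Mak}; see also~\cite[Chapter~8]{Pom}. McMullen~\cite{McM} and
Ivrii--Kayumov~\cite{IK} relate the asymptotic variance of a Bloch function to
hyperbolic averages of its derivatives. Harmonicity is exploited through
Brownian motion in the work of Enriquez--Le~Jan~\cite{ELJ} on windings of
geodesics. Lemma~\ref{lem:kernel} is a Calder\'on reproducing formula.
Lemma~\ref{lem:decor} is in the spirit of Eagleson's theorem on mixing limit
laws; see Gou\"ezel~\cite{Gou}. The thickening in Lemma~\ref{lem:cusps} is of
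the kind used by Marklof~\cite{Mar} for Farey points. Passing from a continuous
average to rational points was contemplated for the Estermann function
in~\cite[Section~2.1]{BD}, where it was set aside, partly because of the
divergent second moment. A coupling of rational and real points is used
in~\cite{KL}.

\subsection*{Notations}

Implied constants may depend on $\Gamma$, $\phi$, $\psi$ and $\lambda$. We
always write $z=x+iy$ and $w=u+iv$. The symbols $\nabla$ and $\Delta$ are the
Euclidean gradient and Laplacian.

\section{Estimates on the Eichler integral}\label{sec:eichler}

\subsection{Automorphy of the derivative}

Choose $\rho\in C_c^\infty(0,\infty)$ such that
$\int_0^\infty\rho(r)W_+(4\pi r)\df r/r=1$, and extend it by zero to $\R$. Define
\[ K(w)=2\pi i\int_0^\infty\nu\,\rho(\nu v)\,\e(\nu(i-u))\df\nu, \qquad
   \cK\varphi=\int_0^\infty\!\!\int_\R\varphi(w)K(w)\df u\,\frac{\df v}v. \]

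\begin{lemma}\label{lem:kernel}
  The integral $\cK\varphi$ converges absolutely if
  $\varphi(w)\ll\e^{\frac34d(w,i)}$. Suppose that such a function has an
  expansion
  \[ \varphi(z)=\varphi_0(y)
     +\int_{\nu\neq0}\e(\nu x)W_{\sgn\nu}(4\pi|\nu|y)\df m(\nu) \]
  for some measure $m$, and that this integral and the next converge absolutely
  on $\HH$. Then
  \begin{equation}\label{eq:reproduce}
    \cK(\varphi^{g_z})=2\pi iy\int_{\nu>0}\nu\,\e(\nu z)\df m(\nu).
  \end{equation}
\end{lemma}

\begin{proof}
  Substituting $r=\nu v$ and integrating by parts four times gives
  $K(w)\ll v^{-2}(1+|u-i|/v)^{-4}$. Also
  $\e^{d(w,i)}\leq2\cosh d(w,i)=v(1+|u-i|^2/v^2)$. Therefore
  \[ \int_0^\infty\!\!\int_\R\e^{\frac34d(w,i)}|K(w)|\df u\,\frac{\df v}v
     \ll\int_0^\infty v^{-1/4}(1+1/v)^{-3/2}\frac{\df v}v<\infty. \]
  By Fourier inversion,
  $\int_\R K(w)\e(\nu u)\df u=2\pi i\nu\,\e^{-2\pi\nu}\rho(\nu v)$ for all real
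  $\nu$. This vanishes for $\nu\leq0$. Hence
  \[ \int_\R\varphi(x+yw)K(w)\df u
     =2\pi iy\int_{\nu>0}\nu\,\e(\nu z)\,\rho(\nu yv)W_+(4\pi\nu yv)\df m(\nu), \]
  and integration against $\df v/v$ gives~\eqref{eq:reproduce}.
\end{proof}

\begin{proposition}\label{prop:F}
  The function $F(g):=\cK(\phi^g)$ is continuous on $G$, and
  \[ F(\gamma g)=\chi(\gamma)F(g)\quad(\gamma\in\Gamma), \qquad
     F(g)\ll\omega(H(gi)), \qquad F(g_z)=yf'(z). \]
\end{proposition}

\begin{proof}
  By~\eqref{eq:growth} and the Lipschitz property of $\log H$, we have
  $\phi^g(w)\ll\omega(H(gi))\,\e^{\frac34d(w,i)}$. This gives the bound, and
  continuity by dominated convergence. The transformation law follows from
  $\phi^{\gamma g}=\chi(\gamma)\phi^g$. The last identity
  is~\eqref{eq:reproduce} applied to~\eqref{eq:fourier}.
\end{proof}

\subsection{Behaviour in a horoball}

Given a cusp $\xi\neq\infty$, we use the coordinates $(M,\theta)$ on $\HH$
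defined by
\begin{equation}\label{eq:coord}
  z=\xi+y(i-\tan\theta), \qquad |\theta|<\frac\pi2, \qquad
  M=H_\xi(z)=\frac{\cos^2\theta}{c_\xi^2y}.
\end{equation}
Put
\[ P_\tau(\theta)=\frac{i^{1-k}\,\Gamma(\tau+1)}{2^\tau\,\Gamma(\tau+\frac k2)}
   (\cos\theta)^{1-\tau}\e^{-i(\tau+1)\theta}. \]
Let $F_\cb=0$ if $\phi$ is cuspidal. Otherwise, so that $\Re s=\frac12$, let
\[ F_\cb(M,\theta)=\begin{cases}
   A_\cb M^sP_s(\theta)+B_\cb M^{1-s}P_{1-s}(\theta)&(s\neq\frac12),\\
   (A_\cb+B_\cb\,\partial_\tau)\big(M^\tau P_\tau(\theta)\big)\big|_{\tau=1/2}
   &(s=\frac12).\end{cases} \]
Uniformly in $\theta$ and $M\geq1$, we have
\begin{equation}\label{eq:Fb}
  |F_\cb|+M|\partial_MF_\cb|\ll\omega(M).
\end{equation}

\begin{lemma}\label{lem:horoball}
  For each $\xi\in\Gamma\cb$ other than $\infty$, there is $\eps_\xi\in\C$ of
  modulus $1$ such that, uniformly in $\xi$ and $z\in\HH$,
  \[ yf'(z)=\eps_\xi F_\cb(M,\theta)+O(M^{-3/4}). \]
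\end{lemma}

\begin{proof}
  We have $\phi^{\sigma_\cb}(z)=\phi_\cb(y)+O(y^{-3/4})$ on all of $\HH$. For
  $y\geq1$ this is~\eqref{eq:const}. For $y\leq1$ it follows
  from~\eqref{eq:growth}, since $H(\sigma_\cb z)\leq1/y$
  by~\eqref{eq:disjoint}. Acting by $\sigma_\xi^{-1}$, we obtain for some
  $\eps_\xi$ of modulus $1$
  \[ \phi(z)=\eps_\xi\,\phi_\cb(H_\xi(z))\Big(\frac{z-\xi}{|z-\xi|}\Big)^{-k}
     +O\big(H_\xi(z)^{-3/4}\big). \]
  We replace $z$ by $g_zw$ and apply $\cK$ in the variable $w$. As
  $H_\xi(g_zw)\geq M\e^{-d(w,i)}$, the error term contributes $O(M^{-3/4})$.
  This settles the cuspidal case.

  Let now $\Re s=\frac12$, and put $\zeta=c_\xi^2(z-\xi)$, so that
  $-i\zeta=M^{-1}\e^{i\theta}\cos\theta$. If $s\neq\frac12$, the main term is
  $\eps_\xi(A_\cb J_s+B_\cb J_{1-s})(g_\zeta w)$. For $\tau\in\{s,1-s\}$ the
  Whittaker functions in~\eqref{eq:J} are $W_\pm$, so that~\eqref{eq:reproduce}
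  gives
  \[ \cK(J_\tau^{g_\zeta})
     =2\pi i\Im(\zeta)\,\frac{i^{-k}\pi^\tau}{\Gamma(\tau+\frac k2)}
      \int_0^\infty\nu^\tau\e(\nu\zeta)\df\nu=M^\tau P_\tau(\theta). \]
  If $s=\frac12$, the main term involves $J_\tau$ and $\partial_\tau J_\tau$ at
  $\tau=\frac12$. By evenness, the $\tau$-derivative of the Whittaker function
  in~\eqref{eq:J} vanishes at this point. So Lemma~\ref{lem:kernel} applies to
  $\partial_\tau J_\tau$ as well, and yields
  $\partial_\tau(M^\tau P_\tau(\theta))$.
\end{proof}

\subsection{Translation into an estimate on $L(\xi)$}

\begin{lemma}\label{lem:L}
  Uniformly over cusps $\xi\neq\infty$, we have $L(\xi)=f(z_\xi)+O(1)$.
\end{lemma}

\begin{proof}
  Take $\theta=0$ in Lemma~\ref{lem:horoball} and integrate in $y$. The error
  term is integrable at $y=0$, so for some $\ell_\xi\in\C$ we get
  \begin{equation}\label{eq:f-expansion}
    f(\xi+iy)=\eps_\xi\Pi_\cb(c_\xi^2y)+\ell_\xi+O\big((c_\xi^2y)^{3/4}\big).
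  \end{equation}
  Here $\Pi_\cb(v)$ depends only on $\cb$. It is zero if $\phi$ is cuspidal.
  Otherwise it is a linear combination of $v^{-s}$ and $v^{s-1}$, or of
  $v^{-1/2}$ and $v^{-1/2}\log v$ when $s=\frac12$. For large $\Re\alpha$,
  \[ (2\pi)^{-\alpha}\Gamma(\alpha)\sum_{n\geq1}a(n)\e(n\xi)n^{-\alpha}
     =\int_0^\infty f(\xi+iy)y^{\alpha-1}\df y. \]
  By~\eqref{eq:f-expansion}, the right-hand side continues meromorphically to
  $\Re\alpha>-\frac34$. The term $\Pi_\cb$ produces poles only on the line
  $\Re\alpha=\frac12$, and the polar part at $0$ is $\ell_\xi/\alpha$. Thus
  $L(\xi)=\ell_\xi$, and we conclude by taking $y=c_\xi^{-2}$
  in~\eqref{eq:f-expansion}.
\end{proof}

\section{Averages along closed horocycles}\label{sec:horo}

For $t\in\C$ with $|t|\leq1$, let
\[ E(z)=\psi(x)\,\e^{i\Re(\bar tf(z))}, \qquad \Psi(y)=\int_0^1E(x+iy)\df x. \]
Both functions are bounded, uniformly in $t$. Proposition~\ref{prop:F}
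and~\eqref{eq:count} show that $\int_0^1|F(g_z)|\df x\ll1$ for $y\leq1$. In this
range we therefore have
\begin{equation}\label{eq:slow}
  \int_0^1y|\partial_xE|\df x\ll y+|t|, \qquad
  |y\Psi'(y)|\leq\int_0^1y|\partial_yE|\df x\ll|t|.
\end{equation}
Note also that $\Psi(1)=1+O(|t|)$. In the next two lemmas, no relation is
assumed between the two parameters which tend to $0$.

\subsection{Decorrelation}

\begin{lemma}\label{lem:decor}
  Let $h$ be bounded and continuous on $\Gamma\backslash G$. As
  $(t,y)\to(0,0)$,
  \[ \int_0^1h(g_z)E(z)\df x=\mu(h)\Psi(y)+o(1). \]
\end{lemma}

\begin{proof}
  We may assume $\mu(h)=0$. For $r>0$, periodicity and~\eqref{eq:slow} give
  \[ \int_0^1h(g_zn(r))E(z)\df x=\int_0^1h(g_z)E(z-ry)\df x
     =\int_0^1h(g_z)E(z)\df x+O_h\big(r(y+|t|)\big). \]
  Average over $0<r<R$, and put $h_R(g)=\frac1R\int_0^Rh(gn(r))\df r$. For fixed
  $R$, we obtain from~\ref{F:equi}
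  \[ \limsup_{(t,y)\to(0,0)}\Big|\int_0^1h(g_z)E(z)\df x\Big|
     \leq\|\psi\|_\infty\lim_{y\to0}\int_0^1|h_R(g_z)|\df x
     =\|\psi\|_\infty\,\mu(|h_R|). \]
  By~\ref{F:erg} and the mean ergodic theorem, $\mu(|h_R|)\to0$ as $R\to\infty$.
\end{proof}

\subsection{From horocycles to cusps}

\begin{lemma}\label{lem:cusps}
  As $(t,1/Q)\to(0,0)$,
  \[ \frac1{Q^2}\sum_{\xi\in\Omega_\cb(Q)}E(z_\xi)
     =\frac{\Psi(Q^{-2})}{\pi V}+o(1). \]
\end{lemma}

\begin{proof}
  Fix $p\in C_c(0,\infty)$, and $q\in C_c(\R)$ with $\int q=1$. The function
  $h_0(c,d)=p(|c|)q(d/c)$, taken to be $0$ for $c=0$, is even, continuous and
  compactly supported in $\R^2\smallsetminus\{0\}$. Hence
  \[ h(g)=\sum_{\xi\in\Gamma\cb}h_0\big((0,1)\,\sigma_\xi^{-1}g\big) \]
  is continuous and compactly supported on $\Gamma\backslash G$. Unfolding gives
  \[ \mu(h)=\frac1{\pi V}\int_{\R^2}h_0=\frac2{\pi V}\int_0^\infty p(c)\,c\df c. \]

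  Let $y=Q^{-2}$. For $\xi\neq\infty$, the bottom row of $\sigma_\xi^{-1}g_z$ is
  $\pm c_\xi\sqrt y\,(1,(x-\xi)/y)$, and the cusp $\infty$ contributes nothing.
  So
  \[ \int_0^1h(g_z)E(z)\df x=\sum_{\xi\in\Gamma\cb\cap[0,1)}p(c_\xi/Q)
     \int_\R q\Big(\frac{x-\xi}y\Big)E(z)\df x. \]
  On the support of the term indexed by $\xi$, we have $d(z,z_\xi)\ll_{p,q}1$.
  As $H(z_\xi)=1$, Proposition~\ref{prop:F} gives $f(z)-f(z_\xi)\ll_{p,q}1$
  there, and thus $E(z)=E(z_\xi)+O_{p,q}(|t|+y)$. By~\eqref{eq:count} and
  Lemma~\ref{lem:decor},
  \begin{equation}\label{eq:smooth}
    \frac1{Q^2}\sum_{\xi\in\Gamma\cb\cap[0,1)}p(c_\xi/Q)E(z_\xi)
    =\frac{2\Psi(Q^{-2})}{\pi V}\int_0^\infty p(c)\,c\df c+o(1).
  \end{equation}
  Finally, let $0\leq p\leq1$ be equal to $1$ on $[\delta,1]$ and to $0$ beyond
  $1+\delta$. There are at most $\delta^2Q^2$ cusps in $[0,1)$ with
  $c_\xi\leq\delta Q$. The number of those with $Q<c_\xi\leq(1+\delta)Q$ is
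  $O(\delta Q^2)+o(Q^2)$, by~\eqref{eq:smooth} for $t=0$, $\psi=1$ and a
  continuous majorant. The lemma follows on letting $\delta\to0$.
\end{proof}

\section{Proof of the main statement}\label{sec:proof}

In this section $Q\to\infty$, and
\[ t=\frac\lambda{\sigma_\phi\sqrt{\log Q\,(\log\log Q)^\beta}}, \qquad
   T=2\log Q, \qquad Y=T\sqrt{\log T}. \]
The truncation height $Y$ is chosen so that
\begin{equation}\label{eq:Y}
  1/Y=o(1/T), \qquad |t|\,\omega(Y)\ll(\log T)^{-1/4}=o(1).
\end{equation}
Fix a smooth function $\eta_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$, and put $\eta(z)=\eta_0(H(z)/Y)$. In each horoball, $\eta$
is the pullback of $\eta_0(y/Y)$ under an isometry. So $\eta$ is smooth, and
$y|\nabla\eta|$ and $y^2|\Delta\eta|$ are $O(1)$ and supported in
$\{Y\leq H\leq2Y\}$.

\begin{proposition}\label{prop:energy}
  Uniformly for $0<y\leq\exp(-T^{1/3})$,
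  \[ \int_0^1\eta(z)|F(g_z)|^2E(z)\df x
     =\frac{\sigma_\phi^2}4(\log T)^\beta\big(\Psi(y)+o(1)\big). \]
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\subsection{The differential equation}

\begin{proof}[Proof of Theorem~\ref{th:char}]
  Let $\Psi_0(y)=\int_0^1\eta E\df x$, for $y\leq1$. On the support of $\eta$ we
  have $|tF(g_z)|\ll1$, by~\eqref{eq:Y}. Hence $y|\nabla E|\ll1$ there,
  and~\eqref{eq:key} gives
  \[ y^2\Delta E=-|t|^2|F(g_z)|^2E+O(y), \]
  where the error term collects the derivatives of $\psi$. By~\eqref{eq:count},
  the derivatives of $\eta$ are supported on a set of $x\in[0,1]$ of measure
  $O(1/Y)$. Since $\partial_x^2(\eta E)$ has mean zero in $x$, we obtain
  \begin{equation}\label{eq:second}
    y^2\Psi_0''(y)=\int_0^1y^2\Delta(\eta E)\df x
    =-|t|^2\int_0^1\eta|F(g_z)|^2E\df x+O(y+1/Y).
  \end{equation}
  Likewise $\Psi_0=\Psi+O(1/Y)$, and $y\Psi_0'\ll|t|+1/Y$ by~\eqref{eq:slow}.

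  Write $y=\e^{-r}$ and $U(r)=\Psi_0(y)-y\Psi_0'(y)$. Then $U(r)=\Psi(y)+o(1)$
  and $U'(r)=y^2\Psi_0''(y)$. By~\eqref{eq:second}, \eqref{eq:Y} and
  Proposition~\ref{prop:energy},
  \[ U'(r)=-\frac{|\lambda|^2}{2T}\,U(r)+o\Big(\frac1T\Big)
     \qquad\text{uniformly for } T^{1/3}\leq r\leq T. \]
  The initial value is $U(T^{1/3})=\Psi(1)+O(|t|T^{1/3})+o(1)=1+o(1)$,
  by~\eqref{eq:slow}. Multiplying by $\e^{|\lambda|^2r/2T}$ and integrating, we
  find
  \[ \Psi(Q^{-2})=U(T)+o(1)=\e^{-|\lambda|^2/2}+o(1). \]
  By Lemma~\ref{lem:L}, $\psi(\xi)\e^{i\Re(\bar tL(\xi))}=E(z_\xi)+O(|t|)$.
  Lemma~\ref{lem:cusps} now completes the proof.
\end{proof}

\subsection{Cuspidal case}

\begin{proof}[Proof of Proposition~\ref{prop:energy} for $\beta=0$]
  Here $|F|^2$ is bounded and continuous on $\Gamma\backslash G$. Removing
  $\eta$ costs $O(1/Y)$, so the integral is $\mu(|F|^2)\Psi(y)+o(1)$ by
  Lemma~\ref{lem:decor}. The value $\mu(|F|^2)=\sigma_\phi^2/4$ is established,
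  independently of this section, in Proposition~\ref{prop:var}.
\end{proof}

\subsection{Non-cuspidal case}

Now $|F|^2$ is not integrable, and its mass lies in the horoballs. The integral
becomes a sum over cusps, to which Lemma~\ref{lem:cusps} applies.

\begin{proof}[Proof of Proposition~\ref{prop:energy} for $\beta=1,3$]
  Put $\Lambda=\log Y\sim\log T$, so that $\omega(M)^2\ll M\Lambda^{\beta-1}$
  for $1\leq M\leq2Y$. To obtain uniformity, we let $y\leq\exp(-T^{1/3})$ depend
  arbitrarily on $Q$.

  The regions $H\leq1$ and $Y<H\leq2Y$ contribute $O(\Lambda^{\beta-1})$,
  by~\eqref{eq:count}. The remaining region splits into disjoint pieces
  $1<H_\xi\leq Y$ with $\xi\neq\infty$. On each of them,
  $|F(g_z)|^2=|F_\cb(M,\theta)|^2+O(1)$ by Lemma~\ref{lem:horoball}
  and~\eqref{eq:Fb}. Put $X=X(\theta)=y^{-1}\cos^2\theta$. In the
  coordinates~\eqref{eq:coord} we have $M=X/c_\xi^2$ and
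  $|\!\df x|=X^{-1}\df\theta$. The integral is therefore
  \begin{equation}\label{eq:unfold}
    \sum_\cb\int_{-\pi/2}^{\pi/2}S_\cb(\theta)\df\theta+O(\Lambda^{\beta-1}),
  \end{equation}
  where
  \[ S_\cb(\theta)=\frac1X
     \sum_{\substack{\xi\in\Gamma\cb\cap[0,1)\\ X/Y\leq c_\xi^2<X}}
     |F_\cb(X/c_\xi^2,\theta)|^2\,E\big(\xi+y(i-\tan\theta)\big). \]
  By~\eqref{eq:Fb} and~\eqref{eq:count}, the sum of the absolute values of the
  terms satisfies
  \begin{equation}\label{eq:dom}
    \frac1X\sum_{X/Y\leq c_\xi^2<X}|F_\cb(X/c_\xi^2,\theta)|^2
    \ll\Lambda^{\beta-1}\sum_{X/Y\leq c_\xi^2<X}c_\xi^{-2}\ll\Lambda^\beta,
  \end{equation}
  uniformly in $\theta$. By dominated convergence, it is enough to evaluate
  $S_\cb(\theta)$ for fixed $\theta$.

  Join $z=\xi+y(i-\tan\theta)$ to $z_\xi$ as follows: move along the ray of
  constant $\theta$ until $M=1$, and then along a path of length $O_\theta(1)$.
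  The hyperbolic length element on the ray is $\df M/(M\cos\theta)$. So
  Proposition~\ref{prop:F} gives
  \[ f(z)-f(z_\xi)\ll_\theta1+\int_1^Y\omega(M)\frac{\df M}M\ll\omega(Y). \]
  By~\eqref{eq:Y} we get $E(z)=E(z_\xi)+o(1)$, uniformly in $\xi$. In view
  of~\eqref{eq:dom}, we may replace $E(z)$ by $E(z_\xi)$ in $S_\cb(\theta)$ with
  an error $o(\Lambda^\beta)$.

  Since $X/Y\to\infty$, Lemma~\ref{lem:cusps} shows that, uniformly for
  $1\leq M\leq Y$,
  \[ \frac1X\sum_{\xi\in\Omega_\cb(\sqrt{X/M})}E(z_\xi)
     =\frac{\Psi(M/X)+o(1)}{\pi VM}=\frac{\Psi(y)+o(1)}{\pi VM}. \]
  The second equality holds because
  $\Psi(M/X)-\Psi(y)\ll|t|\log(Y/\cos^2\theta)=o(1)$, by~\eqref{eq:slow}. Let
  $\Phi_\cb(M)=|F_\cb(M,\theta)|^2$. By~\eqref{eq:Fb}, both $\Phi_\cb(M)/M$ and
  $\Phi_\cb'(M)$ are $O(\Lambda^{\beta-1})$ on $[1,Y]$. Summing by parts and then
  integrating by parts, with boundary terms $O(\Lambda^{\beta-1})$ each time, we
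  obtain
  \[ S_\cb(\theta)=\frac{\Psi(y)}{\pi V}\int_1^Y\Phi_\cb'(M)\frac{\df M}M
     +o(\Lambda^\beta)
     =\frac{\Psi(y)}{\pi V}\int_1^Y\Phi_\cb(M)\frac{\df M}{M^2}
     +o(\Lambda^\beta). \]
  The last integral equals $(\ell_\cb(\theta)+o(1))\Lambda^\beta$, where
  \[ \ell_\cb(\theta)=\begin{cases}
     |A_\cb P_s(\theta)|^2+|B_\cb P_{1-s}(\theta)|^2&(\beta=1),\\
     \frac13|B_\cb P_{1/2}(\theta)|^2&(\beta=3).\end{cases} \]
  Indeed, for $s\neq\frac12$ the cross term is a multiple of
  $\int_1^YM^{2i\Im s}\df M/M=O(1)$, and for $s=\frac12$ and $\beta=1$ we have
  $B_\cb=0$.

  It remains to integrate over $\theta$. For $\tau=\frac12+i\upsilon\in\{s,1-s\}$,
  we have
  \[ |\Gamma(\tau+1)|^2=\frac{\pi(1+4\upsilon^2)}{4\cosh\pi\upsilon}, \qquad
     \int_{-\pi/2}^{\pi/2}\e^{2\upsilon\theta}\cos\theta\df\theta
     =\frac{2\cosh\pi\upsilon}{1+4\upsilon^2}, \qquad
     |\Gamma(\tau+\tfrac k2)|^{-2}=\kappa_+. \]
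  Hence $\int_{-\pi/2}^{\pi/2}|P_\tau|^2\df\theta=\pi\kappa_+/4$, and
  \eqref{eq:unfold} equals
  $\frac{\kappa_+N_\phi}{4V}\Lambda^\beta(\Psi(y)+o(1))$, as required.
\end{proof}

\section{Computation of the variance in the cuspidal case}\label{sec:var}

\begin{proposition}\label{prop:var}
  If $\phi$ is cuspidal, then $4\mu(|F|^2)=\kappa_+\|\phi\|^2/V$.
\end{proposition}

The Rankin--Selberg method mixes the coefficients of positive and negative
index. As in~\cite[Section~8]{BDL}, we separate them by means of two linear
relations. Here the second relation comes from differentiating along the
horocycle, and Plancherel's formula solves the system.

\begin{proof}
  Normalize $\|\phi\|^2=V$. Let $\Phi(g)=\phi^g(i)$, so that $\Phi(g_z)=\phi(z)$
  and $\mu(|\Phi|^2)=1$. For $Z\in\mathfrak{sl}(2,\R)$, let $Z\Phi$ be the right
  derivative of $\Phi$. It is bounded, because the $\phi^g$ are uniformly bounded
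  solutions of a single elliptic equation. Rotations multiply $\Phi$ by constants
  of modulus $1$, so the linear form $Z\mapsto\mu(Z\Phi\cdot\overline\Phi)$ is
  invariant under conjugation by $\mathrm{SO}(2)$. It thus takes equal values at
  $Z_1=\smat{0&1\\0&0}$ and $Z_2=\smat{0&0\\-1&0}$. Since
  $(Z_1+Z_2)\Phi=ik\Phi$, we get $\mu(Z_1\Phi\cdot\overline\Phi)=ik/2$. Note that
  $Z_1\Phi(g_z)=y\,\partial_x\phi(z)$.

  Apply~\ref{F:equi} and Parseval's identity to $|\Phi|^2$,
  $-2iZ_1\Phi\cdot\overline\Phi$ and $4|F|^2$. The functions $W_\pm$ are real,
  since $s(1-s)$ is. As $y\to0$, we obtain
  \begin{gather*}
    \sum_{n\neq0}|a(n)|^2W_{\sgn n}(4\pi|n|y)^2\to1, \qquad
    \sum_{n\neq0}4\pi ny\,|a(n)|^2W_{\sgn n}(4\pi|n|y)^2\to k,\\
    \sum_{n\geq1}|a(n)|^2(4\pi ny)^2\e^{-4\pi ny}\to4\mu(|F|^2).
  \end{gather*}
  These three functions of $y$ are bounded and decay exponentially at infinity.
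  So their integrals against $\delta y^{\delta-1}\df y$ have the same limits as
  $\delta\to0^+$. Put
  \[ D_\pm(\delta)=\delta\sum_{n\geq1}\frac{|a(\pm n)|^2}{(4\pi n)^\delta},
     \qquad I_\pm(\alpha)=\int_0^\infty W_\pm(r)^2r^{\alpha-1}\df r. \]
  The first sum has non-negative terms. Integrating it termwise shows that
  $D_\pm(\delta)$ is finite, which justifies termwise integration of the other
  two. We find that $D_+(\delta)\to4\mu(|F|^2)$, and that
  \begin{equation}\label{eq:system}
    \begin{aligned}
      I_+(\delta)D_+(\delta)+I_-(\delta)D_-(\delta)&\to1,\\
      I_+(1+\delta)D_+(\delta)-I_-(1+\delta)D_-(\delta)&\to k.
    \end{aligned}
  \end{equation}
  It remains to show that $D_+(\delta)\to\kappa_+$.

  If $y^{-k/2}\phi$ is holomorphic, the terms with $n<0$ are absent and
  $W_+(r)=r^{k/2}\e^{-r/2}$. The first relation gives
  $D_+(\delta)\to1/\Gamma(k)=\kappa_+$.

  Otherwise $\Re s<1$, by (b) and~\ref{F:spec}. Then $I_\pm$ are finite,
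  continuous and positive on $[0,\infty)$. The determinant of the limiting
  system in~\eqref{eq:system} is $-I_+(0)I_-(1)-I_-(0)I_+(1)\neq0$. It therefore
  suffices to check that $(\kappa_+,\kappa_-)$ solves that system.

  Let $j_1(x)=J_s(x+i)$ and $j_2(x)=J_{1-\bar s}(x+i)$. Directly from the
  definition,
  \[ j_1\overline{j_2}=\frac1{1+x^2}, \qquad
     j_1'\,\overline{j_2}=\frac{ik-2sx}{(1+x^2)^2}, \]
  and these have integrals $\pi$ and $ik\pi/2$ over $\R$. By~\eqref{eq:J}, the
  Fourier transforms satisfy
  \[ \widehat{j_1}(\nu)\,\overline{\widehat{j_2}(\nu)}
     =\pi\kappa_\pm W_\pm(4\pi|\nu|)^2/|\nu| \qquad (\pm=\sgn\nu). \]
  Plancherel's formula applies to both integrals. If $\Re s=\frac12$, all the
  functions are in $L^2$. If $\frac12<s<1$, then $j_1$, $j_1'$ and
  $\widehat{j_2}$ are in $L^1$, and the formula follows from Fubini's theorem.
  It gives
  \[ I_+(0)\kappa_++I_-(0)\kappa_-=1, \qquad
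     I_+(1)\kappa_+-I_-(1)\kappa_-=k, \]
  which is what we needed.
\end{proof}

\end{document}
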